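\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\title[Generic identifiability of sums of squares]{All subgeneric sums of squares of large degree are identifiable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\OO}{\mathrm O}
\newcommand{\Var}[1]{\mathcal{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
For real and complex forms of sufficiently large degree $2d$ in $n+1$ variables, we prove that a generic sum of $r$ squares has a unique decomposition into $r$ squares, up to the orthogonal group, for every $r$ below the generic rank $2^n$. We also determine the dimension of the variety of such sums, which confirms Fr\"oberg's conjecture in degree $2d$ for $r$ generic forms of degree $d$. The threshold on the degree depends only on $r$, and the results extend to sums of squares on arbitrary projective varieties. The proof turns the contact locus of a generic tangent hyperplane into a set of lattice points with small doubling, to which we apply Freiman's $2^n$ theorem.
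\end{abstract}

\maketitle

\section{Introduction}

Let $S_d$ be the space of complex forms of degree $d$ in the variables $x_0,\ldots,x_n$. A \textit{sum of squares decomposition} of length $r$ of a form $q \in S_{2d}$ is an expression
\begin{align}\tag{SD}\label{eqn_SD}
 q = f_1^2 + \cdots + f_r^2, \qquad f_1,\ldots,f_r \in S_d.
\end{align}
The least possible $r$ is the \textit{rank} of $q$, and we write $\Sigma_r \subset S_{2d}$ for the Zariski closure of the set of forms of rank at most $r$. Over the reals, these decompositions are the certificates of nonnegativity used in polynomial optimization. Applying a matrix from the complex orthogonal group $\OO(r)$ to the tuple $f=(f_1,\ldots,f_r)$ does not change $q$. Following \cite{OT2024}, we call $q$ \textit{$\OO(r)$-identifiable} if its decompositions of length $r$ form a single orbit.

There are two basic problems about \eqref{eqn_SD}:
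\begin{enumerate}
 \item what is the dimension of $\Sigma_r$, and
 \item for which $r$ is a generic element of $\Sigma_r$ $\OO(r)$-identifiable?
\end{enumerate}
Counting parameters suggests the answers. If the rank $r$ is \textit{subgeneric}, that is, if $\Sigma_r \ne S_{2d}$, one expects that $\dim \Sigma_r = r\binom{n+d}{n} - \binom{r}{2}$ and that identifiability holds. A positive answer to the second question carries over to the reals: real tuples are Zariski dense in $S_d^r$, and a matrix carrying one linearly independent real tuple to another is real. We therefore work over $\CC$.

For the classical Waring decomposition into powers of linear forms, the dimensions were found by Alexander and Hirschowitz \cite{AH1995}, and identifiability in subgeneric rank was settled by Chiantini, Ottaviani, and Vannieuwenhoven \cite{COV2017}. There are now general theorems deducing identifiability from the nondefectivity of secant varieties \cite{MM2024}. They do not apply directly to squares, since the orthogonal group makes the variety of squares defective.

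For sums of squares, much less is known. Fr\"oberg, Ottaviani, and Shapiro \cite{FOS2012} proved that a generic form in $S_{2d}$ is a sum of $2^n$ squares, and that $2^n$ is the generic rank once $d$ is large. Below the generic rank, the first question is equivalent to the degree $2d$ part of Fr\"oberg's conjecture \cite{Froberg1985}: $r$ generic forms of degree $d$ should have no syzygies in degree $2d$ other than the Koszul ones; see \cite{FLOS2018}. This is known for $r \le n+2$ by work of Stanley \cite{Stanley1980} and for ternary forms by work of Anick \cite{Anick1986}. The general results of Nenashev \cite{Nenashev2017} and of Taveira Blomenhofer and Casarotti \cite{BC2023} leave out a window of about $\dim S_d$ ranks around the generic one, and for large $d$ this window contains every subgeneric rank. The second question was taken up by Ferguson, Ottaviani, Safey El Din, and Turatti \cite{FOST2022}, who proved identifiability for $r=2$ and conjectured it for $r \le n$. Ottaviani and Turatti \cite{OT2024} then gave sufficient conditions for identifiability and settled the case of ternary forms. To our knowledge, when $n \ge 3$ both questions were open in large degree for all $n+3 \le r < 2^n$.

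We answer both questions for all these ranks.

\begin{theorem}\label{thm_main}
For every $r \ge 1$ there is an integer $d_0(r)$ such that the following holds for all $d \ge d_0(r)$ and all $n \ge 2$ with $2^n > r$.
\begin{enumerate}[\upshape(a)]
 \item The variety $\Sigma_r \subset S_{2d}$ has dimension $r\binom{n+d}{n} - \binom{r}{2}$. Equivalently, $r$ generic forms of degree $d$ have only Koszul syzygies in degree $2d$.
 \item A generic element of $\Sigma_r$ is $\OO(r)$-identifiable.
\end{enumerate}
\end{theorem}

The bound on $r$ cannot be improved. For $r = 2^n$ we have $\Sigma_r = S_{2d}$ by \cite{FOS2012}, and the decompositions of a generic form make up a variety of dimension $2^n\binom{n+d}{n} - \binom{n+2d}{n}$. This is a polynomial in $d$ of degree $n-1$ with positive leading coefficient, so it eventually exceeds $\dim \OO(r)$. We obtain a complete answer in large degree.

\begin{corollary}
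Fix $n \ge 2$ and let $d$ be sufficiently large. A generic form of rank $r \le 2^n$ in $S_{2d}$ is $\OO(r)$-identifiable if and only if $r$ is smaller than the generic rank $2^n$.
\end{corollary}

\begin{remark}
Our proof does not give an explicit value of $d_0(r)$, and we do not settle the two questions in degrees below this threshold. The exception is the elementary range $r \le n$, for which see Remark~\ref{rem_small_r}.
\end{remark}

The argument uses little about projective space. Let $X \subset \PP^N$ be an irreducible projective variety with homogeneous coordinate ring $R = \bigoplus_j R_j$. We define $\Sigma_r \subset R_{2d}$ and identifiability as above, with $R$ in place of the polynomial ring. Theorem~\ref{thm_main} is the case $X = \PP^n$ of the following statement.

\begin{theorem}\label{thm_general}
For all $r, C \ge 1$ there is an integer $d_0(r,C)$ with the following property. Let $X$ be an irreducible projective variety of degree at most $C$ and of dimension $n \ge 2$ with $2^n > r$, and let $d \ge d_0(r,C)$. Then $\dim \Sigma_r = r \dim R_d - \binom{r}{2}$, and a generic element of $\Sigma_r$ is $\OO(r)$-identifiable.
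\end{theorem}

The proof runs as follows. Let $F \subset R_d$ be spanned by $r$ generic forms, and take a generic hyperplane tangent to the variety of squares at their squares. The forms at whose squares this hyperplane is tangent make up a linear space $U \supset F$, and it suffices to show that $U = F$. The theory of contact loci of Chiantini and Ciliberto \cite{CC2002,CC2010} gives the identity $U^2 = FU$, so $\dim U^2 \le r \dim U$. We specialize $F$ to a space of monomials with suitably random exponents and pass to initial terms. This yields a set $A$ of $\dim U$ lattice points that contains these exponents and satisfies $|A+A| \le r|A|$. Using Freiman's $2^n$ theorem we show that such a set has fewer than $\log d$ elements. This is where the hypothesis $r<2^n$ enters. Once $U$ is that small, its elements satisfy monic equations of low degree over $F$, and differentiating these equations forces $U = F$.

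Lower bounds for products of spaces of forms were applied to Fr\"oberg's conjecture in lower degrees by Hochster and Laksov \cite{HL1987} and Aubry \cite{Aubry1995}. Passing from such products to sumsets through a valuation is a standard device; see \cite{KK2012,BCZ2018}.

Section~\ref{sec_identifiability} proves Theorem~\ref{thm_general}, assuming the statement about lattice points. That statement is proved in Section~\ref{sec_additive}.

\section{Generic identifiability of sums of squares}\label{sec_identifiability}

Fix $r$ and $C$, let $X$ be as in Theorem~\ref{thm_general}, and put $V = R_d$. The ring $R$ is a domain. For subspaces $U, U' \subset V$, we write $UU' \subset R_{2d}$ for the span of all products, and $U^2 = UU$. The span of a tuple $f \in V^r$ is always denoted by $F$. The phrase ``for large $d$'' refers to a bound depending only on $r$ and $C$.

\subsection{Reduction to the contact space}\label{sec_reduction}

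The variety $\Sigma_r$ is the closure of the image of
\[
 \mu : V^r \to R_{2d}, \qquad f \mapsto f_1^2 + \cdots + f_r^2,
\]
and the image of the differential of $\mu$ at $f$ is $FV$. Let $\Var{G} \subset V^r$ be the dense open set of linearly independent tuples for which $\dim FV$ is maximal. By generic smoothness, this maximum equals $\dim \Sigma_r$.

We start with a criterion of a familiar type. It adapts the tangency criteria of \cite{CC2006,COV2014} to squares; compare \cite{OT2024}.

\begin{lemma}\label{lem_criterion}
Suppose that a generic tuple $f \in V^r$ has the following two properties:
\begin{enumerate}[\upshape(i)]
 \item the products $f_if_j$ with $i \le j$ are linearly independent;
 \item every $g \in V$ with $gV \subset FV$ lies in $F$.
\end{enumerate}
Then $\dim \Sigma_r = r \dim V - \binom{r}{2}$, and a generic element of $\Sigma_r$ is $\OO(r)$-identifiable.
\end{lemma}
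\begin{proof}
Let $f \in \Var{G}$ satisfy (i) and (ii), and let $a \in V^r$ be a syzygy, so that $\sum_j f_j a_j = 0$. The spaces of syzygies have constant dimension over $\Var{G}$ and hence form a vector bundle. Given $h \in V$ and an index $i$, replace $f_i$ by $f_i + th$ and extend $a$ to a holomorphic family $a(t)$ of syzygies. Differentiating at $t=0$ gives $a_i h \in FV$. As $h$ is arbitrary, (ii) shows that $a_i \in F$. Thus $a = Mf$ for an $r \times r$ matrix $M$, which is skew-symmetric by (i). Conversely, every skew-symmetric matrix gives a syzygy. Therefore $\dim FV = r\dim V - \binom{r}{2}$.

A generic $q \in \Sigma_r$ is a smooth point and equals $\mu(f)$ for some $f$ as above. The tangent space to $\Sigma_r$ at $q$ is then $FV$. Let $g \in V^r$ be any tuple with $\mu(g) = q$. The differential of $\mu$ at $g$ maps into this tangent space, so $g_iV \subset FV$ for every $i$. By (ii) we have $g = Mf$ for some matrix $M$, and by (i) the equality $\mu(g) = \mu(f)$ means that $M^TM$ is the identity.
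\end{proof}

\begin{remark}\label{rem_small_r}
Let $X = \PP^n$ and $r \le n$. Then $r$ generic forms are algebraically independent, and some linear form $\ell$ is a nonzerodivisor modulo the ideal they generate. Hence (i) holds, and (ii) follows by considering $g\ell^d$. This gives the statement conjectured in \cite{FOST2022} for every $d$. We claim no novelty for this case.
\end{remark}

For a functional $\varphi \in R_{2d}^*$, its \textit{contact space} is
\[
 U_\varphi = \{ g \in V \mid \varphi(gV) = 0 \}.
\]
It is the kernel of the symmetric bilinear form $(g,h) \mapsto \varphi(gh)$ on $V$. Consider
\[
 \Var{I} = \{ (f,\varphi) \in \Var{G} \times R_{2d}^* \mid \varphi(FV) = 0 \}.
\]
This is a vector bundle over $\Var{G}$, so it is smooth and irreducible. Let $u$ be the minimum of $\dim U_\varphi$ on $\Var{I}$, and let $\Var{I}^\circ$ be the dense open subset where it is attained. A generic $f$ lies in the image of $\Var{I}^\circ$. Since $F \subset U_\varphi$, we have $u \ge r$. If $u = r$, then (ii) holds for generic $f$, because $gV \subset FV$ implies $g \in U_\varphi = F$. It thus remains to prove (i) and the equality $u=r$.

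The next lemma is the form that the description of contact loci in \cite{CC2002,CC2010} takes for squares. It also reflects the description of tangent spaces to catalecticant rank loci in \cite{IK1999}. We give a direct proof.

\begin{lemma}\label{lem_contact}
If $(f,\varphi) \in \Var{I}^\circ$ and $U = U_\varphi$, then $U^2 = FU$.
\end{lemma}
\begin{proof}
Clearly $FU \subset U^2$. We show that every $\psi \in R_{2d}^*$ vanishing on $FU$ vanishes on $U^2$. The functional $v \mapsto \psi(f_i v)$ on $V$ vanishes on $U$, which is the kernel of the bilinear form defined by $\varphi$. So there are $h_i \in V$ with
\[
 \psi(f_i v) + \varphi(h_i v) = 0 \qquad \text{for all } v \in V \text{ and } i = 1,\ldots,r.
\]
These are the linearizations of the equations $\varphi(f_iv)=0$ defining $\Var{I}$. As those equations are linear in $\varphi$ and have constant rank over $\Var{G}$, the pair $(h,\psi)$ is tangent to the manifold $\Var{I}$. Choose a holomorphic curve $(f(t),\varphi(t))$ in $\Var{I}^\circ$ through $(f,\varphi)$ with this tangent vector.

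The spaces $U_{\varphi(t)}$ have constant dimension, so any $g \in U$ extends to a holomorphic family $g(t) \in U_{\varphi(t)}$. For $g' \in U$, differentiating the identity $\varphi(t)\bigl(g(t)g'\bigr) = 0$ at $t = 0$ gives
\[
 \psi(gg') + \varphi\bigl(\dot g(0)\, g'\bigr) = 0.
\]
The second term vanishes because $g' \in U$. Hence $\psi(gg') = 0$.
\end{proof}

\subsection{Excluding large contact spaces}\label{sec_large}

A finite set $P = \{p_1,\ldots,p_r\}$ of lattice points is a \textit{Sidon set} if the sums $p_i + p_j$ with $i \le j$ are distinct. For $p \in \NN^m$, we write $\|p\|_1$ for the sum of its coordinates. When $n \ge m$, we identify $\ZZ^m$ with $\ZZ^m \times \{0\} \subset \ZZ^n$. The following statement is proved in Section~\ref{sec_additive}.

\begin{proposition}\label{prop_sumset}
Let $m \ge 2$, $1 \le r < 2^m$, and $C \ge 1$ be integers. For every sufficiently large $d$, there is a Sidon set $P \subset \NN^m$ of $r$ points, each with $\|p\|_1 \le d$, that has the following property. If $n \ge m$ and
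\[
 P \subset A \subset \{0,1,\ldots,Cd\}^n, \qquad |A| \ge \log d,
\]
then $|A+A| > r|A|$.
\end{proposition}

We apply it with $m$ the least integer such that $m \ge 2$ and $2^m > r$. Then $m$ depends only on $r$, and $m \le n = \dim X$.

\begin{lemma}\label{lem_large}
For large $d$, a generic tuple satisfies property {\upshape(i)} of Lemma~\ref{lem_criterion}, and $u < \log d$.
\end{lemma}
\begin{proof}
Choose a smooth point $z \in X$ and linear forms $x_0,\ldots,x_n$ such that $x_0(z) \ne 0$ and the functions $t_i = x_i/x_0$, $i=1,\ldots,n$, are local parameters at $z$. Order $\NN^n$ first by total degree and then lexicographically. For nonzero $g \in R_j$, let $\nu(g) \in \NN^n$ be the least exponent in the power series expansion of $g/x_0^j$ in $t_1,\ldots,t_n$. Then $\nu(gg') = \nu(g) + \nu(g')$. By Gaussian elimination, $\nu$ takes exactly $\dim W$ values on the nonzero elements of a subspace $W \subset R_j$. Moreover, $\|\nu(g)\|_1$ is the order of vanishing of $g$ at $z$, which is at most $Cj$ by B\'ezout's theorem.

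Let $P = \{p_1,\ldots,p_r\}$ be given by Proposition~\ref{prop_sumset}, and put
\[
 f_i^0 = x_0^{d}\, t^{p_i} \in V, \qquad i = 1,\ldots,r,
\]
so that $\nu(f_i^0) = p_i$. Since $P$ is a Sidon set, the products $f_i^0f_j^0$ with $i \le j$ have distinct values of $\nu$. Thus $f^0$ satisfies (i), which is an open condition.

Now consider the closed set
\[
 \{ (f,U) \in V^r \times \mathrm{Gr}(u,V) \mid F \subset U,\ \dim U^2 \le ru \}.
\]
Its image in $V^r$ is closed because the Grassmannian is projective, and it is dense by Lemma~\ref{lem_contact}. So the image contains $f^0$: there is a $u$-dimensional subspace $U_0$ that contains all the $f_i^0$ and has $\dim U_0^2 \le ru$. The set $A = \nu(U_0 \setminus \{0\})$ has $u$ elements and satisfies $P \subset A \subset \{0,\ldots,Cd\}^n$. Every element of $A+A$ is a value of $\nu$ on $U_0^2$, so $|A+A| \le r|A|$. Proposition~\ref{prop_sumset} now gives $u < \log d$.
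\end{proof}

\subsection{Excluding the remaining small contact spaces}\label{sec_small}

A form $\Psi(y_1,\ldots,y_r,w)$ of degree $e$ is called \textit{monic} if the coefficient of $w^e$ is $1$. We show that a monic equation of low degree over a generic tuple has only the obvious solutions.

\begin{lemma}\label{lem_monic}
Assume that $\binom{r+e}{r} \le d$, and let $f \in V^r$ be generic. If $g \in V$ satisfies $\Psi(f,g) = 0$ for a monic form $\Psi$ of degree at most $e$, then $g \in F$.
\end{lemma}
\begin{proof}
Subscripts on $\Psi$ denote partial derivatives. If $\Psi$ has the least degree $k$ among the monic forms vanishing at $(f,g)$, then $k \ge 1$ and $\Psi_w(f,g) \ne 0$, since $\Psi_w/k$ is monic of degree $k-1$. For $1 \le k \le e$, let $Z_k$ be the locally closed set of triples $(f,g,\Psi)$ such that $f_1,\ldots,f_r,g$ are linearly independent, $\Psi$ is monic of degree $k$, and
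\[
 \Psi(f,g) = 0, \qquad \Psi_w(f,g) \ne 0.
\]
It suffices to show that no $Z_k$ dominates $V^r$.

Suppose that $Z_k$ does. By generic smoothness, there is a smooth point $(f,g,\Psi) \in Z_k$ at which the differential of the projection to $V^r$ is surjective. Every tangent vector $(\dot f,\dot g,\dot\Psi)$ at this point satisfies
\begin{equation}\label{eqn_linearized}
 \sum_{i=1}^r \Psi_{y_i}(f,g)\,\dot f_i + \Psi_w(f,g)\,\dot g + \dot\Psi(f,g) = 0.
\end{equation}
Put $\theta_i = -\Psi_{y_i}(f,g)/\Psi_w(f,g)$. This is a quotient of elements of $R$ of equal degree, hence a rational function on $X$.

Fix $i$. For $h \in V$, choose a tangent vector with $\dot f_i = h$ and $\dot f_j = 0$ for $j \ne i$, depending linearly on $h$. The component $\dot\Psi$ lies in a space of dimension at most $\binom{r+k}{r} \le d$, so it vanishes for all $h$ in a subspace $V' \subset V$ of codimension at most $d$. By \eqref{eqn_linearized},
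\[
 \theta_i h = \dot g \in V \qquad \text{for all } h \in V'.
\]
If $\theta_i$ were not constant, it would have a pole along a prime divisor of the normalization of $X$. Every $h \in V'$ would then vanish on the image $D \subset X$ of that divisor. But $D$ is irreducible of dimension $n-1 \ge 1$, so there are linear forms $\ell,\ell'$ whose ratio is not constant on $D$. The $d+1$ forms $\ell^j(\ell')^{d-j}$ are linearly independent on $D$, which contradicts the bound on the codimension of $V'$.

Hence all the $\theta_i$ are constants. Euler's identity gives
\[
 0 = k\,\Psi(f,g) = \Psi_w(f,g) \Bigl( g - \sum_{i=1}^r \theta_i f_i \Bigr).
\]
Since $R$ is a domain, we get $g \in F$, contrary to the definition of $Z_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_general}]
By Section~\ref{sec_reduction} and Lemma~\ref{lem_large}, we only have to show that $u = r$ for large $d$. We know that $u < \log d$, so $\binom{r+u}{r} \le d$ for large $d$. Choose $(f,\varphi) \in \Var{I}^\circ$ such that $f$ satisfies the conclusion of Lemma~\ref{lem_monic} with $e = u$, and put $U = U_\varphi$.

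Suppose that $\tau = u - r$ is positive. Extend $f$ to a basis of $U$ by elements $g_1,\ldots,g_\tau$. By Lemma~\ref{lem_contact}, there are quadratic forms $Q_b$ and linear forms $L_{bc}$ in $r$ variables such that
\[
 g_1 g_b = Q_b(f) + \sum_{c=1}^{\tau} L_{bc}(f)\, g_c, \qquad b = 1,\ldots,\tau.
\]
Therefore the column vector $(1,g_1,\ldots,g_\tau)^T$ is annihilated by $g_1 I - B(f)$, where
\[
 B(y) = \begin{bmatrix}
  0 & 1 & 0 & \cdots & 0\\
  Q_1(y) & L_{11}(y) & L_{12}(y) & \cdots & L_{1\tau}(y)\\
  \vdots & \vdots & \vdots & & \vdots\\
  Q_\tau(y) & L_{\tau1}(y) & L_{\tau2}(y) & \cdots & L_{\tau\tau}(y)
 \end{bmatrix}.
\]
It follows that $\Psi(y,w) = \det(wI - B(y))$ vanishes at $(f,g_1)$. The degrees of the entries show that $\Psi$ is a monic form of degree $\tau+1 \le u$. Lemma~\ref{lem_monic} gives $g_1 \in F$, a contradiction. Hence $u = r$, and Lemma~\ref{lem_criterion} applies.
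\end{proof}

\section{Some additive combinatorics of lattice points}\label{sec_additive}

It remains to prove Proposition~\ref{prop_sumset}. The \textit{dimension} of a finite subset of a real vector space is the dimension of its affine span. We use the elementary bound $|A+B| \ge |A|+|B|-1$ for nonempty finite subsets of such a space, and two results of Freiman \cite{Freiman1973}. The first is \textit{Freiman's lemma} \cite[Lemma 5.13]{TV2006}: a finite set $A$ of dimension $D$ satisfies
\begin{equation}\label{eqn_freiman}
 |A+A| \ge (D+1)|A| - \binom{D+1}{2}.
\end{equation}
The second is the $2^n$ theorem, of which a full proof is given in \cite[Section 5]{Bilu1999}.

\begin{theorem}[Freiman]\label{thm_freiman}
For every integer $k \ge 1$ and every $\varepsilon > 0$, there is a $\delta > 0$ with the following property. If a finite set $A \subset \RR^k$ satisfies $|A+A| \le (2^k - \varepsilon)|A|$, then some affine hyperplane contains at least $\delta|A|$ points of $A$.
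\end{theorem}

\subsection{A weighted version of Freiman's lemma}

The usual inductive proof of \eqref{eqn_freiman} also works with weights.

\begin{lemma}\label{lem_weighted}
Let $Y$ be a nonempty finite set of dimension $D$ in a real vector space, let $\omega : Y \to \RR_{\ge 0}$, and let $c \ge 0$. Define
\[
 \Omega(y,y') = \begin{cases} c\,\omega(y) & \text{if } y = y',\\ \omega(y) + \omega(y') & \text{if } y \ne y'. \end{cases}
\]
Then
\[
 \sum_{s \in Y+Y}\ \max_{y+y'=s} \Omega(y,y') \ \ge\ (c+D) \sum_{y \in Y} \omega(y).
\]
\end{lemma}
\begin{proof}
We use induction on $|Y|$, the case $|Y|=1$ being clear. Let $v$ be a vertex of the convex hull of $Y$. Put $Y' = Y \setminus \{v\}$ and $\omega(Y') = \sum_{y \in Y'} \omega(y)$. The elements of $Y'+Y'$ contribute at least as much to the sum for $Y$ as to the sum for $Y'$. The element $2v$ is not in $Y'+Y'$, and it contributes at least $c\,\omega(v)$.

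If $Y'$ has dimension $D-1$, then $|Y'| \ge D$, and the sums $v+y$ with $y \in Y'$ lie outside $(Y'+Y') \cup \{2v\}$. They contribute at least $D\,\omega(v) + \omega(Y')$. By induction, $Y'+Y'$ contributes at least $(c+D-1)\,\omega(Y')$, and the claim follows.

If $Y'$ has dimension $D$, then $v$ lies strictly beyond some facet of the convex hull of $Y'$. This facet contains at least $D$ points $y \in Y'$, and for these the sums $v+y$ lie outside $(Y'+Y') \cup \{2v\}$. They contribute at least $D\,\omega(v)$. By induction, $Y'+Y'$ contributes at least $(c+D)\,\omega(Y')$, and the claim follows again.
\end{proof}

\subsection{The choice of the exponents}

Fix $m \ge 2$ and $r \ge 1$, and let
\[
 \Lambda = \{ a \in \QQ^r \mid a_1 + \cdots + a_r = 0 \}.
\]
A tuple $(p_1,\ldots,p_r)$ of points of $\ZZ^m$ defines a linear map $\Lambda \to \QQ^m$ by $a \mapsto \sum_i a_ip_i$. We need tuples for which every fixed combination eventually behaves like a random vector.

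\begin{lemma}\label{lem_points}
There is a sequence of tuples $p^{(d)}$ of $r$ points of $\{0,\ldots,\lfloor d/m \rfloor\}^m$ whose associated maps $\lambda_d : \Lambda \to \QQ^m$ have the following properties.
\begin{enumerate}[\upshape(P1)]
 \item For every subspace $K \subset \Lambda$ of dimension at most $m$, the map $\lambda_d$ is injective on $K$ for all sufficiently large $d$.
 \item For every nonzero $a \in \Lambda \cap \ZZ^r$ and all sufficiently large $d$, the vector $\lambda_d(a)$ is not an integer multiple of a vector $v \in \ZZ^m$ with $\|v\|_\infty < d/\sqrt{\log d}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose the points independently and uniformly at random from the box. For fixed $K$, injectivity can fail only on the zero set of a fixed nonzero polynomial in the coordinates of the points. This has probability $O(1/d)$.

Now fix $a$, and put $T = \sqrt{\log d}$. We have $\|\lambda_d(a)\|_\infty = O(d)$. There are $O(j^{m-1})$ integer vectors of norm $j \ge 1$, and each has $O(d/j)$ multiples of norm $O(d)$. Since $m \ge 2$, the number of forbidden values of $\lambda_d(a)$ is at most
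\[
 \sum_{1 \le j < d/T} O(d\,j^{m-2}) = O(d^m/T).
\]
Pick $i$ with $a_i \ne 0$. Once the other points are chosen, each value of $\lambda_d(a)$ arises from at most one choice of $p_i$, so it has probability $O(d^{-m})$. Hence the condition for $a$ fails with probability $O(1/T)$.

We thus have countably many conditions, each failing with probability tending to zero. Enumerate them, and choose $d_1 < d_2 < \cdots$ such that the first $k$ conditions can be met simultaneously for every $d \ge d_k$. For $d_k \le d < d_{k+1}$, let $p^{(d)}$ meet the first $k$ conditions.
\end{proof}

\subsection{Proof of the sumset bound}

\begin{proof}[Proof of Proposition~\ref{prop_sumset}]
Let $P_d$ be the set of points of the tuple $p^{(d)}$ from Lemma~\ref{lem_points}. These points satisfy $\|p\|_1 \le d$. Applying (P1) to finitely many lines in $\Lambda$ shows that $P_d$ is a Sidon set of $r$ points for large $d$.

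Suppose that the remaining assertion fails for infinitely many $d$. For these $d$, there are integers $n_d \ge m$ and sets $A = A_d$ with
\[
 P_d \subset A \subset \{0,\ldots,Cd\}^{n_d}, \qquad |A| \ge \log d, \qquad |A+A| \le r|A|.
\]
We pass to subsequences several times. All limits are taken as $d \to \infty$, and we mostly suppress $d$ from the notation.

\smallskip
\textit{Step 1: $A$ lies in boundedly many parallel affine spaces.}
A set of dimension $D$ has at least $D+1$ points, so \eqref{eqn_freiman} gives $|A+A| \ge (1 + \frac12\dim A)|A|$. Hence $\dim A \le 2r$. For $0 \le j \le 2r$, let $\beta_j$ be the largest proportion of $A$ contained in an affine subspace of dimension at most $j$. We may assume that every $\beta_j$ converges. Since $\beta_0 = 1/|A| \to 0$ and $\beta_{2r} = 1$, there is a least $k \ge 1$ with $\lim \beta_k > 0$.

Thus there is a constant $\delta > 0$ such that, for large $d$, some coset of a $k$-dimensional linear subspace $H = H_d \subset \RR^{n_d}$ contains a subset $A' \subset A$ with $|A'| \ge \delta|A|$. On the other hand, every affine subspace of dimension less than $k$ contains only $o(|A|)$ points of $A$.

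The translates of $A'$ by points of $A$ from distinct cosets of $H$ are disjoint subsets of $A+A$. So $A$ meets at most $r/\delta$ cosets of $H$. Call them $y_1,\ldots,y_b \in \RR^{n_d}/H$, let $A^{(i)}$ be the part of $A$ in $y_i$, and let $y_{\sigma(j)}$ be the coset containing the $j$th point of $p^{(d)}$. We may assume that the following data do not depend on $d$: the number $b$, the map $\sigma$, and the set $E$ of quadruples $(i,j,i',j')$ with $y_i + y_j = y_{i'} + y_{j'}$. We may also assume that each $|A^{(i)}|/|A|$ converges to a limit $\omega_i$. These limits add up to $1$.

\smallskip
\textit{Step 2: a fixed model for the cosets.}
Let $M$ be the quotient of $\QQ^b$ by the span of the vectors $e_i + e_j - e_{i'} - e_{j'}$ with $(i,j,i',j') \in E$. Let $\bar y_i \in M$ be the image of the standard basis vector $e_i$. For every $d$, the rule $\bar y_i \mapsto y_i$ defines a $\QQ$-linear map $M \to \RR^{n_d}/H$. Consequently the $\bar y_i$ are distinct, and $\bar y_i + \bar y_j = \bar y_{i'} + \bar y_{j'}$ holds if and only if $y_i + y_j = y_{i'} + y_{j'}$. Let $D$ be the dimension of $Y = \{\bar y_1,\ldots,\bar y_b\} \subset M \otimes \RR$, and put
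\[
 K = \Bigl\{ a \in \Lambda \Bigm| \sum_{j=1}^r a_j \bar y_{\sigma(j)} = 0 \Bigr\}.
\]
Neither $D$ nor $K$ depends on $d$. The points $\bar y_{\sigma(j)}$ span an affine space of dimension $r-1-\dim K$, and the map $M \to \RR^{n_d}/H$ preserves their relations. Therefore
\begin{equation}\label{eqn_K}
 D \ge r - 1 - \dim K \qquad \text{and} \qquad \lambda_d(K) \subset H_d.
\end{equation}

\smallskip
\textit{Step 3: counting sums.}
For $i \ne j$, we have
\[
 |A^{(i)} + A^{(j)}| \ge |A^{(i)}| + |A^{(j)}| - 1 = (\omega_i + \omega_j - o(1))\,|A|.
\]
If $\omega_i > 0$, then $A^{(i)}$ lies in a $k$-dimensional affine space, every hyperplane of which contains only $o(|A^{(i)}|)$ of its points. Theorem~\ref{thm_freiman} then gives
\[
 |A^{(i)} + A^{(i)}| \ge (2^k \omega_i - o(1))\,|A|,
\]
and this bound is trivial if $\omega_i = 0$.

Apply Lemma~\ref{lem_weighted} to $Y$ with $\omega(\bar y_i) = \omega_i$ and $c = 2^k$. For each $s \in Y+Y$, choose a pair $(i,j)$ attaining the maximum in that lemma. For distinct $s$, the corresponding subsets $A^{(i)} + A^{(j)}$ of $A+A$ lie in distinct cosets of $H$. Adding their sizes gives $|A+A| \ge (2^k + D - o(1))\,|A|$, and so
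\begin{equation}\label{eqn_count}
 r \ge 2^k + D.
\end{equation}

\smallskip
\textit{Step 4: the contradiction.}
As $r < 2^m$, inequality \eqref{eqn_count} gives $k+1 \le m$. If $K$ had a subspace of dimension $k+1$, then by (P1) and \eqref{eqn_K} the $k$-dimensional space $H_d$ would contain $k+1$ linearly independent rational vectors for large $d$. Hence $\dim K \le k$. Combining \eqref{eqn_K} and \eqref{eqn_count}, we find
\[
 2^k - 1 \le \dim K \le k,
\]
which forces $k = \dim K = 1$.

Choose a nonzero $a \in K \cap \ZZ^r$. For large $d$, the line $H_d$ is spanned by $\lambda_d(a)$. By (P2), a primitive integer vector on this line has a coordinate of absolute value at least $d/\sqrt{\log d}$. Every coset of $H_d$ therefore contains at most $1 + C\sqrt{\log d}$ points of $\{0,\ldots,Cd\}^{n_d}$. However, one of these cosets contains $A'$, which has at least $\delta \log d$ points. This is impossible for large $d$.
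\end{proof}

\begin{thebibliography}{99}

\bibitem{AH1995} J.~Alexander and A.~Hirschowitz, \emph{Polynomial interpolation in several variables}, J. Algebraic Geom. \textbf{4} (1995), 201--222.

\bibitem{Anick1986} D.~J. Anick, \emph{Thin algebras of embedding dimension three}, J. Algebra \textbf{100} (1986), 235--259.

\bibitem{Aubry1995} M.~Aubry, \emph{S\'erie de Hilbert d'une alg\`ebre de polyn\^omes quotient}, J. Algebra \textbf{176} (1995), 392--416.

\bibitem{BCZ2018} C.~Bachoc, A.~Couvreur, and G.~Z\'emor, \emph{Towards a function field version of Freiman's theorem}, Algebr. Comb. \textbf{1} (2018), 501--521.

\bibitem{Bilu1999} Y.~Bilu, \emph{Structure of sets with small sumset}, Ast\'erisque \textbf{258} (1999), 77--108.

\bibitem{CC2002} L.~Chiantini and C.~Ciliberto, \emph{Weakly defective varieties}, Trans. Amer. Math. Soc. \textbf{354} (2002), 151--178.

\bibitem{CC2006} L.~Chiantini and C.~Ciliberto, \emph{On the concept of $k$-secant order of a variety}, J. London Math. Soc. \textbf{73} (2006), 436--454.

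\bibitem{CC2010} L.~Chiantini and C.~Ciliberto, \emph{On the dimension of secant varieties}, J. Eur. Math. Soc. \textbf{12} (2010), 1267--1291.

\bibitem{COV2014} L.~Chiantini, G.~Ottaviani, and N.~Vannieuwenhoven, \emph{An algorithm for generic and low-rank specific identifiability of complex tensors}, SIAM J. Matrix Anal. Appl. \textbf{35} (2014), 1265--1287.

\bibitem{COV2017} L.~Chiantini, G.~Ottaviani, and N.~Vannieuwenhoven, \emph{On generic identifiability of symmetric tensors of subgeneric rank}, Trans. Amer. Math. Soc. \textbf{369} (2017), 4021--4042.

\bibitem{FOST2022} A.~Ferguson, G.~Ottaviani, M.~Safey El Din, and E.~Teixeira Turatti, \emph{On the degree of varieties of sum of squares}, arXiv:2206.07473.

\bibitem{Freiman1973} G.~A. Freiman, \emph{Foundations of a structural theory of set addition}, Transl. Math. Monogr., vol.~37, Amer. Math. Soc., 1973.

\bibitem{Froberg1985} R.~Fr\"oberg, \emph{An inequality for Hilbert series of graded algebras}, Math. Scand. \textbf{56} (1985), 117--144.

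\bibitem{FLOS2018} R.~Fr\"oberg, S.~Lundqvist, A.~Oneto, and B.~Shapiro, \emph{Algebraic stories from one and from the other pockets}, Arnold Math. J. \textbf{4} (2018), 137--160.

\bibitem{FOS2012} R.~Fr\"oberg, G.~Ottaviani, and B.~Shapiro, \emph{On the Waring problem for polynomial rings}, Proc. Natl. Acad. Sci. USA \textbf{109} (2012), 5600--5602.

\bibitem{HL1987} M.~Hochster and D.~Laksov, \emph{The linear syzygies of generic forms}, Comm. Algebra \textbf{15} (1987), 227--239.

\bibitem{IK1999} A.~Iarrobino and V.~Kanev, \emph{Power sums, Gorenstein algebras, and determinantal loci}, Lecture Notes in Math., vol.~1721, Springer, 1999.

\bibitem{KK2012} K.~Kaveh and A.~G. Khovanskii, \emph{Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. \textbf{176} (2012), 925--978.

\bibitem{MM2024} A.~Massarenti and M.~Mella, \emph{Bronowski's conjecture and the identifiability of projective varieties}, Duke Math. J. \textbf{173} (2024).

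\bibitem{Nenashev2017} G.~Nenashev, \emph{A note on Fr\"oberg's conjecture for forms of equal degrees}, C. R. Math. Acad. Sci. Paris \textbf{355} (2017), 272--276.

\bibitem{OT2024} G.~Ottaviani and E.~Teixeira Turatti, \emph{Generalized identifiability of sums of squares}, arXiv:2402.05189.

\bibitem{Stanley1980} R.~P. Stanley, \emph{Weyl groups, the hard Lefschetz theorem, and the Sperner property}, SIAM J. Algebraic Discrete Methods \textbf{1} (1980), 168--184.

\bibitem{TV2006} T.~Tao and V.~Vu, \emph{Additive combinatorics}, Cambridge Stud. Adv. Math., vol.~105, Cambridge University Press, 2006.

\bibitem{BC2023} A.~Taveira Blomenhofer and A.~Casarotti, \emph{Nondefectivity of invariant secant varieties}, preprint, 2023.

\end{thebibliography}

\end{document}
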